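# Nucleon-nucleon potential from ADHM data with massive pions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the instanton approximation of skyrmions to massive pions. A closed formula turns ADHM-type matrices into smooth Skyrme fields with the correct baryon number, all the symmetries of the matrices, and Yukawa tails. It reproduces the 1-skyrmion exactly. For baryon number two it gives an explicit configuration space which contains an axially symmetric 2-skyrmion and whose lagrangian approaches that of two massive dipoles. We derive the long-range nucleon-nucleon potential on this space. Up to terms of two-pion range it has the operator structure of one-pion exchange, with the physical sign, and the orientation-averaged classical potential is attractive. The calculation is analytic and does not cover intermediate separations.

## 1 Introduction

In the Skyrme model nucleons are quantised solitons of the pion field [4, 5], and the nuclear force follows from the dynamics of two solitons. To calculate it one needs a finite-dimensional family of 2-skyrmion fields. The family should describe the exchange of a massive pion when the skyrmions are far apart. It should also describe their merger into the toroidal 2-skyrmion.

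The dipole approximation meets the first requirement. Harland and Halcrow quantised it to second order and matched six of the eight low energy potentials qualitatively, but the spin-orbit potentials had the wrong sign [2, 3]. The instanton approximation of Atiyah and Manton [6] meets the second. Using it, Halcrow and Harland found negative spin-orbit potentials, which they traced to the axial symmetry of the torus [1]. However, their pions were massless. The isovector spin-spin potential had the wrong sign, the orientation-averaged classical potential was repulsive, and the lagrangian disagreed with the dipole lagrangian at the largest separations studied. They concluded that an approximation with both the torus and an adjustable pion mass was needed, and that none was known.

There has been partial progress on this problem. Atiyah and Sutcliffe modelled the pion mass by the curvature of hyperbolic space [7], which singles out an origin. Constrained instantons give a massive 1-skyrmion [8]. The lack of a general massive construction is noted in [9], and the explicit fields of Harland and Sutcliffe [10] decay algebraically. The closest work is that of Sutcliffe [11], who superposed hedgehogs of arbitrary profile by adding their stereographic coordinates. That formula is suited only to well-separated skyrmions, and he asked for one that applies at all separations.

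Our main result is such a formula, equation (5) below. It contains Sutcliffe's superposition as the case of diagonal matrices, and it yields a 2-skyrmion family with both of the properties requested in [1]. We determine the large-separation lagrangian of this family with error estimates, and from it the long-range nucleon-nucleon potential. The quantisation scheme is that of [1, 2]. We also show how to put a pion mass into the holonomy construction itself, for arbitrary ADHM data.

Section 2 sets up the classical problem. Section 3 constructs the fields and compares them with the dipole approximation. Section 4 contains the quantum calculation and section 5 collects the results. A remainder estimate is proved in the appendix.

## 2 Skyrmion-skyrmion dynamics

### 2.1 A single skyrmion with massive pions

We identify $SU(2)$ with the unit quaternions and $\mathbb R^3$ with the imaginary quaternions. We use the stereographic coordinate $K\in\mathbb R^3$, defined by $U=(1+K)(1-K)^{-1}$. In the units of [1], the kinetic and potential energy densities are

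$$
\begin{aligned}
\mathcal T&=\Omega^2|\dot K|^2+\Omega^4\sum_i|\dot K\times\partial_iK|^2,\\
\mathcal V&=\Omega^2\sum_i|\partial_iK|^2+\tfrac12\Omega^4\sum_{i,j}|\partial_iK\times\partial_jK|^2+2m^2\Omega|K|^2,
\end{aligned}\tag{1}
$$

where $\Omega=2/(1+|K|^2)$ and $m>0$ is the pion mass.

Write $s=|y|$ and $Y(s)=e^{-ms}/s$. We call a distribution on $\mathbb R^3$ *short-ranged* if it is smooth away from the origin and, together with all its derivatives, is $O(e^{-\mu s})$ at infinity for every $\mu<3m$. This class is closed under differentiation and convolution.

The 1-skyrmion is the static solution $U_H=\exp(f(s)\,y/s)$. We take its standard properties as given:

- $\pi-f$ extends to a smooth odd function, with $f'(0)<0$.
- $0<f<\pi$ for $s>0$.
- $f+\gamma Y'$ is short-ranged for some $\gamma>0$, since the nonlinearity in the field equation is cubic.

Its mass and moment of inertia are denoted $\mathcal M$ and $\Lambda$, and we set $\rho=4\pi\gamma^2$. Its stereographic coordinate is a gradient:

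$$
k(y)=\tan(f/2)\,\frac ys=-\tfrac12\nabla\psi,\qquad \psi=\gamma Y+\nu, \tag{2}
$$

with $\nu$ radial and short-ranged.

### 2.2 The 2-skyrmion lagrangian

Let the skyrmions have positions $x_1=x/2$, $x_2=-x/2$ and orientations $Q_1,Q_2$. Put $r=|x|$, $Q=\bar Q_1Q_2$ and $\omega_\alpha=2\bar Q_\alpha\dot Q_\alpha$, and let $R_{ab}$ be the rotation matrix of $Q$. Following [1], we write the lagrangian as

$$
\frac{\mathcal M}4|\dot x|^2+\frac\Lambda2\omega_\alpha^i\omega_\alpha^i+T_{\rm int}-2D,\qquad
T_{\rm int}=C_{ij}\dot x^i\dot x^j+A^\alpha_{ij}\dot x^i\omega^j_\alpha+\tfrac12B^{\alpha\beta}_{ij}\omega^i_\alpha\omega^j_\beta. \tag{3}
$$

It must be invariant under the following transformations of $(x,Q_1,Q_2)$, where $g,h\in SU(2)$:

$$
(x,gQ_1,gQ_2),\quad (hx\bar h,Q_1\bar h,Q_2\bar h),\quad(-x,Q_1,Q_2),\quad(-x,Q_2,Q_1),\quad(x,\pm Q_1,\pm Q_2). \tag{4}
$$

These are isorotations, rotations, parity, relabelling and sign changes. The Fourier expansion of the potential in $Q$ begins $D=D_0+D_{ab}R_{ab}$, and similarly for $A,B,C$.

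## 3 Massive skyrmions from ADHM data

### 3.1 A closed formula

Let $L$ be a row of $N$ quaternions and let $M=M_1\mathbf i+M_2\mathbf j+M_3\mathbf k$, with $M_a$ real symmetric $N\times N$ matrices. Then $X(y)=y1_N-M$ is antihermitian. We call $(L,M)$ *admissible* if, for every $y\in\mathbb R^3$, the equations $Lv=0$ and $X(y)v=0$ imply $v=0$.

ADHM data [12] with imaginary $M$ are admissible. They include the platonic data of [13], and the path from the tetrahedral to the toroidal 3-skyrmion in [14]. We do not impose the ADHM reality constraint.

Define $\varphi(s^2)=s^{-1}\cot(f(s)/2)$. The properties of $f$ make $\varphi$ smooth and positive on $[0,\infty)$. Our ansatz is

$$
\boxed{\;U(y)=1-2L\,(L^\dagger L+G)^{-1}L^\dagger,\qquad G=X\,\varphi(X^\dagger X).\;} \tag{5}
$$

Algebraically this is a characteristic function in the sense of Livšic [15]. Operators like $X$ are also used to assign positions to noncommuting matrices in membrane theory [16]. We now establish the properties of (5).

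**Smoothness.** The matrix $G$ is smooth in $y$, antihermitian, and has the same kernel as $X$. Put $\Pi=L^\dagger L+G$. If $\Pi v=0$, the real part of $v^\dagger\Pi v=0$ gives $Lv=0$. Then $Xv=0$, so $v=0$. Hence $U$ is smooth in $y$ and in the data. It is a unit quaternion because

$$
U^\dagger U=1-2L(\Pi^\dagger)^{-1}\big(\Pi+\Pi^\dagger-2L^\dagger L\big)\Pi^{-1}L^\dagger=1.
$$

**Stereographic form.** Where $X$ is invertible, the Woodbury identity gives $U=(1+K)(1-K)^{-1}$ with

$$
K=-LG^{-1}L^\dagger=L\,\frac{X}{|X|}\tan\frac{f(|X|)}2\,L^\dagger,\qquad |X|=(X^\dagger X)^{1/2}. \tag{6}
$$

If instead $Xv=0$ with $v\ne0$, then $\Pi v=L^\dagger Lv$ and $Lv\neq0$, so $U=-1$.

For $N=1$, $L=Q_1$ and $M=x_1$, equation (6) is the exact 1-skyrmion. For block-diagonal $M$ the coordinates $K$ of the blocks add. In particular, diagonal $M$ gives Sutcliffe's superposition [11], up to a sign convention.

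**Symmetry.** Matrix functions commute with unitary conjugation, and $G$ is odd in $X$. It follows that $U$ is unchanged by $(L,M)\mapsto(LO,O^TMO)$ for $O\in O(N)$. It also follows that the data

$$
(gL,M),\qquad (L\bar h,hM\bar h),\qquad(L,M+a),\qquad(L,-M)
$$

give the fields $gU\bar g$, $U(\bar hyh)$, $U(y-a)$ and $U(-y)^{-1}$ respectively. So every symmetry of the data is a symmetry of the field, for every pion mass.

**Tail.** Put $y=sn$ with $|n|=1$, and $n\cdot M=n_aM_a$. Then $X^\dagger X=(s-n\cdot M)^2+O(1)$. Therefore $|X|=s-n\cdot M+O(1/s)$ and $X|X|^{-1}=n+O(1/s)$. Since $f(s)=\gamma mY(s)(1+O(1/s))$, equation (6) gives

$$
U=1+\gamma m\,\frac{e^{-ms}}s\Big(L\,n\,e^{m\,n\cdot M}L^\dagger+O(1/s)\Big). \tag{7}
$$

This is the far field of a pion of mass $m$, with an explicit angular amplitude. In the Hilbert–Schmidt norm, a function of hermitian matrices has the same Lipschitz constant as the scalar function on an interval containing their spectra. So $\nabla U$ also decays exponentially and the energy is finite.

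**Baryon number.** Deform $\varphi$ linearly to $1$. The field stays smooth and tends to 1 uniformly at infinity, so we may take $G=X$. Consider the block matrix

$$
\begin{pmatrix}1&L\\2\Pi^{-1}L^\dagger&1_N\end{pmatrix}.
$$

Its two Schur complements are $U$ and $(X+L^\dagger L)^{-1}(X-L^\dagger L)$. The unipotent factors in the two block factorisations can be contracted to the identity. So these two maps define the same class in $\pi_3(GL(N+1,\mathbb H))\cong\pi_3(SU(2))$.

Now deform $L^\dagger L$ linearly to $1_N$, and then $M$ to zero. Both factors stay invertible, because their hermitian parts become definite as soon as the deformation starts. The result is $(y+1)^{-1}(y-1)1_N$, a diagonal matrix of $N$ unit hedgehogs. Hence (5) has baryon number $N$.

### 3.2 A weighted holonomy

There is a companion construction for arbitrary ADHM data, in which $M$ may have a real part. Let $Z=M-y-t$ with $t\in\mathbb R$, and define the real positive matrix

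$$
S=\Sigma\Big(\sum_{a=1}^3(y_a-M_a)^2\Big),\qquad \Sigma(s^2)=s^2\Big[\big(1-f(s)/\pi\big)^{-2}-1\Big].
$$

The function $\Sigma$ is smooth and positive on $[0,\infty)$. Replace the ADHM operator by

$$
\begin{pmatrix}L\\S^{-1/2}Z\end{pmatrix}.
$$

This is still injective, so the orthogonal complement of its image is a smooth quaternionic line. The line tends to the first coordinate axis as $t\to\pm\infty$. Let $U$ be the parallel transport along $t$ of the induced connection. Where $Z$ is invertible the line is spanned by $(1,-S^{1/2}(Z^\dagger)^{-1}L^\dagger)$, and

$$
A_t=\frac{\operatorname{Im}\,LZ^{-1}S(Z^\dagger)^{-2}L^\dagger}{1+LZ^{-1}S(Z^\dagger)^{-1}L^\dagger}. \tag{8}
$$

For $S=1$ this is the Atiyah–Manton construction. Deforming $S$ linearly to 1 shows that the baryon number is $N$; during the deformation $U-1=O(s^{-2})$ uniformly. The matrix $S$ is covariant under the transformations of section 3.1, so the symmetry statements hold unchanged.

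For $L=1$ and $M=0$,

$$
-\int A_t\,dt=\int\frac{S\,y\,dt}{(s^2+t^2)(s^2+t^2+S)}=\pi\Big(1-\frac s{\sqrt{s^2+S}}\Big)\frac ys=f\,\frac ys,
$$

so the 1-skyrmion is again exact. For general data at large $s$,

$$
S=\frac{2\gamma m}\pi\, s\,e^{-ms}\big(e^{m\,n\cdot M}+O(1/s)\big),\qquad -\int A_t\,dt=\frac{\pi}{2s^2}\big(LnSL^\dagger+O(\|S\|/s)\big),
$$

which reproduces (7).

The denominator of (8) contains terms that are of first order in the tail of a distant skyrmion but independent of its orientation. Equation (6) has no such terms, and section 4 relies on this. We therefore use the closed formula from now on.

### 3.3 The 2-skyrmion family

Let $q=\operatorname{Im}Q$. For $r\ge r_0>0$ we take

$$
L=\lambda(r)\,(Q_1,\;Q_2),\qquad M=\begin{pmatrix}x/2&\chi\\ \chi&-x/2\end{pmatrix},\qquad \chi=-\kappa(r)\,x\times q. \tag{9}
$$

Here $\lambda>0$ and $\kappa\ge0$ are smooth, with $\kappa(r_0)=\tfrac12$. We require $\lambda=1$ and $\kappa=0$ beyond some finite radius. Otherwise $r_0$, $\lambda$ and $\kappa$ are free, and can be chosen variationally.

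For $\kappa=\lambda^2/r^2$, equation (9) is the imaginary part of the Christ–Weinberg–Stanton data [17] used in [1, 18]. That algebraic decay of $\kappa$ is dictated by self-duality. We can remove it because (5) does not need the ADHM constraint.

The data (9) are always admissible. The kernel of $L$ is spanned by $v=(\bar Q_1,-\bar Q_2)^T$, and $Xv=0$ reads

$$
x/2-y=\chi\bar Q,\qquad x/2+y=-\chi Q.
$$

Adding these gives $x=-2\chi q=2\kappa\,(x\times q)\times q$. The scalar product with $x$ then gives $r^2=-2\kappa|x\times q|^2$, which is impossible.

The family has all the symmetries (4). The first three act on (9) as in section 3.1. Relabelling acts by the permutation matrix in $O(2)$, and the sign changes act by diagonal matrices in $O(2)$.

The field is fully explicit. Since $\chi\perp x$, the non-scalar part of $X^\dagger X$ is a sum of three anticommuting matrices. The eigenvalues of $X^\dagger X$ are therefore

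$$
|y|^2+\tfrac14r^2+|\chi|^2\pm\sqrt{(y\cdot x)^2+4(y\cdot\chi)^2+r^2|\chi|^2},
$$

and $\varphi(X^\dagger X)$ is found by linear interpolation between them.

Now take the attractive channel at $r=r_0$, that is $(x,Q_1,Q_2)=(r_0\mathbf k,1,\mathbf i)$. Then

$$
L=\lambda(1,\mathbf i),\qquad M=\frac{r_0}2\begin{pmatrix}\mathbf k&-\mathbf j\\-\mathbf j&-\mathbf k\end{pmatrix}.
$$

Up to the scale of $L$, these are the ADHM data of the torus. For $h=e^{\theta\mathbf i/2}$ and $O$ the rotation through $\theta/2$, direct multiplication gives

$$
hM\bar h=O^TMO,\qquad h^2L\bar h=LO.
$$

So the field is invariant under a rotation through $\theta$ about the $x^1$-axis combined with an isorotation through $2\theta$. This is the axial symmetry of the minimal-energy 2-skyrmion.

It was argued in [1] that this symmetry makes $\sum_\alpha A^\alpha_{21}$ positive in the attractive channel, and that this is the origin of the negative spin-orbit potentials. At the torus the argument can be made exact. The velocity $(\dot x,\omega_1,\omega_2)=(-r_0\mathbf j,\mathbf i,\mathbf i)$ generates the symmetry, so it is a null vector of the kinetic energy. It is therefore orthogonal to the isorotation $(0,\mathbf i,\mathbf i)$, which by (3) means

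$$
\sum_\alpha A^\alpha_{21}=\frac{I}{r_0}>0. \tag{10}
$$

Here $I$ is the moment of inertia of the toroidal field for isorotations about $\mathbf i$. It is nonzero, because a field invariant under these isorotations takes values in a circle and has degree zero.

### 3.4 Comparison with the dipole approximation

At large $r$ the field is $K=K_1+K_2$, with $K_\alpha=Q_\alpha k(y-x_\alpha)\bar Q_\alpha$. Earlier asymptotic calculations for the product ansatz can be found in [19, 20]. Below, $Y$ means $Y(r)$ and $\nabla$ differentiates with respect to $x$.

Let $j_\alpha=(K_\alpha,\partial_iK_\alpha,\dot K_\alpha)$. Let $\mathcal F$ be either density in (1), and let $\mathcal F_2$ be its quadratic part. Define a remainder $E$ by

$$
\mathcal F(j_1+j_2)=\mathcal F(j_1)+\mathcal F(j_2)+d\mathcal F(j_1)j_2+d\mathcal F(j_2)j_1-d\mathcal F_2(j_1)j_2+E. \tag{11}
$$

We show in the appendix that every term is integrable and that

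$$
\int E\,d^3y=O(Y^2\log r), \tag{12}
$$

with the same bound for derivatives in $x$ and $Q_\alpha$.

We also need an overlap integral. Using (2) and $Y*Y=2\pi e^{-mr}/m$,

$$
\int K_1\cdot K_2\,d^3y=-\tfrac14R_{ab}\nabla_{ab}(\psi*\psi),\qquad \psi*\psi=\frac\rho{2m}e^{-mr}+2\gamma\,Y*\nu+\nu*\nu. \tag{13}
$$

**The potential.** The integral of $d\mathcal V(j_1)j_2$ is a first variation of the energy at an exact solution. The variation of $U$ is smooth at $x_1$, has integrable gradient at $x_2$, and decays exponentially. So this integral vanishes, as does the one with 1 and 2 exchanged.

The remaining cross term is

$$
-8\int(\partial_iK_1\cdot\partial_iK_2+m^2K_1\cdot K_2)\,d^3y=2R_{ab}\nabla_{ab}(m^2-\nabla^2)(\psi*\psi).
$$

By (13), $(m^2-\nabla^2)(\psi*\psi)$ equals $\rho Y$ plus a short-ranged function. Hence

$$
D=\rho\,R_{ab}\nabla_{ab}Y+O(Y^2\log r). \tag{14}
$$

Only $E$ survives the average over orientations. Its leading term, evaluated in the appendix, gives

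$$
2D_0=-\frac{7\rho^2m^5}{48\pi}\,Y^2\log r+O(Y^2). \tag{15}
$$

**The kinetic energy.** Let $\partial^\alpha_j$ be the derivative along $Q_\alpha\mapsto Q_\alpha e^{te_j/2}$, where $e_j=\mathbf i,\mathbf j,\mathbf k$. Then $d_\alpha=\omega_\alpha^j\partial^\alpha_j+\tfrac12\dot x\cdot\nabla$ differentiates along the motion of skyrmion $\alpha$, at fixed velocities. With $\mathcal T_4=\mathcal T-\mathcal T_2$, equations (11) and (12) give

$$
T_{\rm int}=8\,d_1d_2\!\int K_1\cdot K_2+\int d\mathcal T_4(j_1)j_2+\int d\mathcal T_4(j_2)j_1+O(Y^2\log r).
$$

In the second integral, the coefficients of $K_2$, $\partial_iK_2$ and $\dot K_2$ are isorotations by $Q_1$ of functions of $y-x_1$, $\dot x$ and $\omega_1$. These functions are integrable at the centre and cubic in the tail, so they are short-ranged. Substituting (2) for $K_2$ shows that, up to short-ranged terms, the integral has the form

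$$
T^{(1)}=R_{ab}\nabla_bw_a+d_2\big(R_{ab}\nabla_bw'_a\big). \tag{16}
$$

Here $w_a$ and $w_a'$ are convolutions of $Y$ with short-ranged distributions. They do not depend on the orientations, and they are respectively quadratic and linear in $(\dot x,\omega_1)$. The contribution of $Y*\nu$ in (13) has the same form, and we absorb it into $T^{(1)}$. The third integral gives a similar term $T^{(2)}$ with the skyrmions exchanged. Altogether,

$$
T_{\rm int}=d_1d_2\Gamma+T^{(1)}+T^{(2)}+O(Y^2\log r),\qquad \Gamma=-\frac\rho mR_{ab}\nabla_{ab}e^{-mr}. \tag{17}
$$

Each $T^{(\alpha)}$ is separately invariant under rotations and parity. Each is $O(Y)$, together with its derivatives, because $Y$ decays more slowly than the distributions with which it is convolved. The leading coefficients are therefore

$$
B^{12}_{ij}\simeq\partial^1_i\partial^2_j\Gamma,\qquad A^\alpha_{ij}\simeq\tfrac12\nabla_i\partial^\alpha_j\Gamma,\qquad C_{ij}\simeq\tfrac14\nabla_{ij}\Gamma, \tag{18}
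$$

with errors $O(Y)$. Equations (14) and (18) are the massive dipole potential and the leading massive dipole metric. Replacing $-e^{-mr}/m$ by $r$ in (18) gives the terms containing derivatives of $r$ in the massless dipole formulae of [1].

## 4 The nucleon-nucleon potential

We use the perturbative quantisation of [1, 2]. The free rotors have energies $E_n$, and $E_0$ is the two-nucleon level. Superscripts denote blocks between these levels. The potential is

$$
\begin{aligned}
V_{NN}={}&H_I^{00}-\sum_{n>0}\frac{H_I^{0n}H_I^{n0}}{E_n-E_0}+\frac{\hbar^2}{\mathcal M}\sum_{n>0}\frac{\nabla_iH_I^{0n}\,\nabla_iH_I^{n0}}{(E_n-E_0)^2}\\
&+\frac{i\hbar}{2\mathcal M}\sum_{n>0}\frac{\{P_i,\nabla_iH_I^{0n}H_I^{n0}-H_I^{0n}\nabla_iH_I^{n0}\}}{(E_n-E_0)^2}.
\end{aligned}\tag{19}
$$

As in [1], the Fourier expansions of $A,B,C,D$ are truncated after $R_{ab}$. Terms cubic in these coefficients or quadratic in $1/\mathcal M$ are dropped. The result is expanded as

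$$
V_{NN}=V_C^{IS}+V^{IS}_{\sigma\sigma}\,\sigma_1\!\cdot\!\sigma_2+V^{IS}_{12}S_{12}+\tfrac1\hbar V^{IS}_{LS}\,\mathbf L\!\cdot\!\sigma+\tau_1\!\cdot\!\tau_2\,(IS\to IV).
$$

By (14) and (17), all coefficients of the lagrangian are $O(e^{-mr})$. So every term of (19) that is quadratic in them is $O(e^{-2mr})$. The same is true of the contribution of the remainder (12).

It remains to find the two-nucleon block of the linear part of $H_I$. In our notation, with $\Delta_\alpha=\sum_j\partial^\alpha_j\partial^\alpha_j$, this part is [1]

$$
\begin{aligned}
H_I^{\rm lin}={}&2D+\frac{\hbar^2}{2\Lambda^2}\partial^\alpha_iB^{\alpha\beta}_{ij}\partial^\beta_j+\frac{\hbar^2}{\mathcal M\Lambda}\big\{\nabla_iA^\alpha_{ij}\partial^\alpha_j+\partial^\alpha_jA^\alpha_{ij}\nabla_i\big\}\\
&+\frac{\hbar^2}{8\Lambda^2}\big((\Delta_1+\Delta_2)B^{\alpha\alpha}_{ii}\big)+\frac{\hbar^2}{2\mathcal M\Lambda}\big((\Delta_1+\Delta_2)C_{ii}\big)+\frac{\hbar^2}{4\mathcal M\Lambda}\big(\nabla^2B^{\alpha\alpha}_{ii}\big).
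\end{aligned}\tag{20}
$$

Derivatives inside round brackets act only within them. The basic blocks are

$$
(R_{ab})^{00}=\tfrac19\sigma_{1a}\sigma_{2b}\,\tau_1\!\cdot\!\tau_2,\qquad (i\partial^\alpha_j)^{00}=\tfrac12\sigma_{\alpha j}.
$$

Any function $\beta$ that is linear in $R_{ab}$ satisfies $(\Delta_\alpha\beta)=-2\beta$. The commutator of $\Delta_\alpha$ with $\beta$ has zero block between nucleon states. In that block we may therefore make the replacements

$$
(\partial^\alpha_j\beta)\,\partial^\alpha_j\to\beta,\qquad\partial^\alpha_j\,(\partial^\alpha_j\beta)\to-\beta\qquad(\text{no sum on }\alpha). \tag{21}
$$

**The overlap term.** Insert (18) into (20) and use (21). The $B$, $A$ and $C$ terms give respectively

$$
-\frac{\hbar^2}{\Lambda^2}\Gamma,\qquad \frac{\hbar^2}{\mathcal M\Lambda}\nabla^2\Gamma,\qquad-\frac{\hbar^2}{2\mathcal M\Lambda}\nabla^2\Gamma.
$$

Since $\nabla^2e^{-mr}=m^2e^{-mr}-2mY$, their sum is

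$$
R_{ab}\nabla_{ab}\Big(b\,e^{-mr}+\frac{\rho\hbar^2}{\mathcal M\Lambda}Y\Big),\qquad b=\frac{\rho\hbar^2}{m\Lambda^2}\Big(1-\frac{m^2\Lambda}{2\mathcal M}\Big). \tag{22}
$$

**The core terms.** We show that $T^{(1)}$ only changes the coefficient of $Y$. The argument for $T^{(2)}$ is the same. Say that a function has *type 1* if it equals $R_{ab}\nabla_b(Y*u_a)$ with $u_a$ short-ranged. This class is preserved by $\nabla$, $\partial^1$ and $\Delta_2$.

By (16), the contributions of $T^{(1)}$ to $B^{11}$, $A^1$ and $C$ have type 1. Its other contributions are $B^{12}_{ij}=(\partial^2_j\beta_i)$ and $A^2_{ij}=(\partial^2_j\beta'_i)$, with $\beta_i,\beta'_i$ of type 1. By (21), the latter two enter (20) only through $(\partial^1_i\beta_i)$ and $(\nabla_i\beta'_i)$, which again have type 1.

The only term that can still differentiate the wavefunction in $x$ is $\{A^1_{ij},\partial^1_j\}\nabla_i$. Since $\{\sigma_{1a},\sigma_{1j}\}=2\delta_{aj}$, its block is $\tau_1\!\cdot\!\tau_2\,(\sigma_2\!\cdot\!\nabla z_i)\nabla_i$ for some decaying function $z_i(x)$. Rotations force $z_i$ to be $x_i$ times a radial function, while parity forces it to be even. So it vanishes.

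The block of $T^{(1)}$ is therefore

$$
\hbar^2\,\tau_1\!\cdot\!\tau_2\;\sigma_2\!\cdot\!\nabla\big(z_0+\sigma_{1a}z'_a\big),
$$

where $z_0$ and $z'_a$ are convolutions of $Y$ with short-ranged distributions. Rotations make $z_0$ radial and parity makes it odd, so $z_0=0$. Rotations also give $z'_a=\nabla_az$ for a decaying radial function $z$.

At large $r$ this function satisfies $(rz)''-m^2rz=F$, where $F$ and its derivatives are $O(e^{-\mu r})$ for all $\mu<3m$. The decaying solutions are

$$
rz=\text{const}\cdot e^{-mr}+\frac1m\int_r^\infty\sinh\big(m(s-r)\big)F(s)\,ds.
$$

Thus $z$ is a multiple of $Y$ up to terms that are negligible here, as claimed.

**The central potential.** The terms of lowest order in $\hbar$ in (19) are of order $\hbar^{-2}$ and involve only $D$. This is the mechanism of attraction through intermediate deltas studied in [21, 2].

For one skyrmion, let $\mathcal P_J$ project onto spin $J$. The average of $R_{ca}\mathcal P_JR_{c'a'}$ over the four nucleon states is $\tfrac13p_J\delta_{cc'}\delta_{aa'}$, with $p_{1/2}=\tfrac13$ and $p_{3/2}=\tfrac23$. The states with one delta thus have total weight $\tfrac49$ and excitation energy $3\hbar^2/2\Lambda$. The states with two deltas have weight $\tfrac49$ and excitation energy $3\hbar^2/\Lambda$.

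For each level, the average of $H_I^{0n}H_I^{n0}$ at this order is $\tfrac43D_{ab}D_{ab}$ times its weight. The last term of (19) has zero average. Hence

$$
V_C^{IS}=-\frac{16\Lambda}{27\hbar^2}\Big(D_{ab}D_{ab}-\frac{5\Lambda}{9\mathcal M}\nabla_iD_{ab}\nabla_iD_{ab}\Big)+O(\hbar^0). \tag{23}
$$

## 5 Results

Combining (14), (22) and the core terms, we obtain for every $m>0$ and every family (9)

$$
\boxed{\;V_{NN}=\tfrac19\,\tau_1\!\cdot\!\tau_2\,(\sigma_1\!\cdot\!\nabla)(\sigma_2\!\cdot\!\nabla)\Big[(2\rho+\hbar^2c)\frac{e^{-mr}}r+b\,e^{-mr}\Big]+O(e^{-2mr}).\;} \tag{24}
$$

The constant $b$ is given in (22). The constant $c$ depends only on the 1-skyrmion. At one-pion range, the whole effect of the skyrmion cores is this single $O(\hbar^2)$ correction to the pion-nucleon coupling. The term with coefficient $b$ comes from the dipole metric, and is equivalent to a first-order shift of $m^2$.

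Two of the eight potentials have one-pion range:

$$
\begin{aligned}
27\,V^{IV}_{\sigma\sigma}&=(2\rho+\hbar^2c)\,m^2Y+bm\Big(m-\frac2r\Big)e^{-mr}+O(e^{-2mr}),\\
27\,V^{IV}_{12}&=(2\rho+\hbar^2c)\Big(m^2+\frac{3m}r+\frac3{r^2}\Big)Y+bm\Big(m+\frac1r\Big)e^{-mr}+O(e^{-2mr}).
\end{aligned}
$$

The other six are $O(e^{-2mr})$, as the quantum numbers of the pion require.

For the signs, suppose that $m^2\Lambda<\tfrac95\mathcal M$. This is a mild condition: the massless values quoted in [1] give $\Lambda/\mathcal M\approx0.73$, and commonly used values of $m$ lie between about $0.5$ and $1$. Then $b>0$, so both potentials above are positive at large $r$, as in one-pion exchange. The wrong sign of $V^{IV}_{\sigma\sigma}$ found with massless instantons is thus corrected in a family that still contains the torus.

The repulsive central potential of [1] was attributed there to a positive $D_0$. In our family $D_0$ is negative at large $r$, by (15), for every $m>0$. The term of order $\hbar^{-2}$ in (23) is also attractive under the condition above, since by (14) it equals

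$$
-\frac{16\Lambda\rho^2m^4}{27\hbar^2}\Big(1-\frac{5m^2\Lambda}{9\mathcal M}\Big)Y^2\big(1+O(1/r)\big).
$$

Terms of higher order in $\hbar$ carry extra powers of $r$, as the second term of (24) does. We therefore make no claim about the sign of the full $V_C^{IS}$ as $r\to\infty$ at fixed $\hbar$.

Finally, the sum rule (10) shows that the inequality proposed in [1] as the cause of the negative spin-orbit force holds at the torus for every pion mass. By continuity it also holds nearby. This does not prove that the spin-orbit potentials are negative, because they involve averages over all orientations and second-order terms.

## 6 Conclusions

We have constructed a 2-skyrmion configuration space with an adjustable pion mass and the axial symmetry of the minimal-energy 2-skyrmion. Its fields are given in closed form, so no holonomies need to be computed. Its constituents are exact 1-skyrmions, and its lagrangian approaches the dipole lagrangian. The resulting nucleon-nucleon potential has the one-pion exchange tail (24). The underlying formula applies at any baryon number, and the weighted holonomy extends the construction to all ADHM data.

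Two questions need numerical work. We have not determined how close the energy of our toroidal field is to that of the true 2-skyrmion. Nor have we evaluated the potentials at intermediate range, where the spin-orbit force matters most. Both can be addressed by optimising $r_0$, $\lambda$ and $\kappa$ in (9), and inserting the Fourier coefficients into the general expressions published with [1].

## Appendix: The remainder

Put $r_\alpha=|y-x_\alpha|$, $n_\alpha=(y-x_\alpha)/r_\alpha$ and $Y_\alpha=Y(r_\alpha)$. Velocities are taken to be bounded.

**The cores.** Near $x_1$ the quaternion $G_1=-K_1^{-1}$ is smooth, and

$$
U=2\big(1+G_1(1-K_2)\big)^{-1}G_1-1
$$

is a smooth function of $G_1$ and $K_2$. So for $r_1\le1$ the density $\mathcal F(j_1+j_2)$ is smooth in $j_2$, uniformly in $y$. In particular $d\mathcal F(j_1)$ is bounded, and

$$
\mathcal F(j_1+j_2)-\mathcal F(j_1)-d\mathcal F(j_1)j_2=O(Y^2).
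$$

Also $\mathcal F(j_2)=O(Y^2)$. Since $j_1=O(r_1^{-2})$, the last two terms of (11) involving $d\mathcal F(j_2)$ and $d\mathcal F_2$ are integrable, and their sum is $O(Y^3r_1^{-2})$. Each core therefore contributes $O(Y^2)$ to $\int E$.

**The exterior.** For $r_1,r_2\ge1$ we have $j_\alpha=O(Y_\alpha)$. The density $\mathcal F$ is smooth and even in $j$ and vanishes at $j=0$. It follows from (11) that $E$ and its first derivative in $j_1$ vanish at $j_1=0$, and likewise for $j_2$. Taylor's theorem gives

$$
E=E_{22}+O\big(Y_1^2Y_2^2(Y_1^2+Y_2^2)\big),
$$

where $E_{22}$ is the part of the quartic term of $\mathcal F(j_1+j_2)$ that is quadratic in each $j_\alpha$.

Use the coordinates $r_1$ and $\xi=r_1+r_2$, in which $d^3y=2\pi r^{-1}r_1r_2\,dr_1\,d\xi$. With $a=\max(1,(\xi-r)/2)$,

$$
\int_{r_1,r_2\ge1}Y_1^2Y_2^2\,d^3y=\frac{2\pi}r\int_r^\infty e^{-2m\xi}\,\frac2\xi\log\frac{\xi-a}a\,d\xi=\frac{2\pi}mY^2\log r+O(Y^2). \tag{25}
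$$

This proves (12). To differentiate in $x$, use a partition of unity and integrate over $y-x_\alpha$ near the core of skyrmion $\alpha$. Derivatives in $x$ then fall only on smooth tails and cutoffs. Derivatives in $Q_\alpha$ do not change the size of any factor. So the same bound holds for all these derivatives.

**The logarithm.** If the integrand of (25) is multiplied by $(1+\xi-r)/r_\alpha$, the integral becomes $O(Y^2)$. This is because $\int_a^{\xi-a}r_1^{-2}(\xi-r_1)^{-1}dr_1=O(1/\xi)$. Now

$$
\partial_iK_\alpha=-m\,n_{\alpha i}K_\alpha+O(Y_\alpha/r_\alpha),\qquad |K_\alpha|=\tfrac12\gamma mY_\alpha\big(1+O(1/r_\alpha)\big),
$$

and the cosine rule gives

$$
|n_1+n_2|^2=\frac{\xi^2-r^2}{r_1r_2}\le2(\xi-r)\Big(\frac1{r_1}+\frac1{r_2}\Big).
$$

Up to $O(Y^2)$ in the integral, we may therefore drop the error terms and set $n_1\cdot n_2=-1$.

The quartic part of $\mathcal V$ is

$$
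-8|K|^2\sum_i|\partial_iK|^2-4m^2|K|^4+8\sum_{i,j}|\partial_iK\times\partial_jK|^2.
$$

The last term is proportional to $|n_1\times n_2|^2$ and drops out. The others give

$$
E_{22}\simeq m^2\big(-24|K_1|^2|K_2|^2+16(K_1\cdot K_2)^2\big).
$$

Averaging over $Q_2$ replaces $(K_1\cdot K_2)^2$ by $\tfrac13|K_1|^2|K_2|^2$. The average of $E_{22}$ is then $-\tfrac{56}3m^2|K_1|^2|K_2|^2$. By (25),

$$
2D_0=-\frac{56}3m^2\Big(\frac{\gamma m}2\Big)^4\frac{2\pi}m\,Y^2\log r+O(Y^2),
$$

which is (15).
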